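\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\numberwithin{equation}{section}

\newcommand{\Sym}{\mathrm{Sym}}

\title{Projections of points in high dimension and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Points of a multiset are counted with multiplicities. Linear forms are always chosen before the points.}

\begin{document}

\begin{abstract}
Put $\ell=\lfloor\log_{2}n\rfloor+1$. We prove for
$d\geqslant\ell^{4}$ that the least number of projections to a
line that determine any $n$ points in $\mathbb{R}^{d}$ is equal to
$\ell(d-1)+1$ if and only if $n<3\cdot 2^{\ell-2}$. For all $n$
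and $d$, it exceeds this value by at most $\ell^{2}$.
\end{abstract}

\maketitle

\section{Introduction.}
\label{section:intro}

Let $\varphi_{1},\ldots,\varphi_{k}$ be linear forms on
$\mathbb{R}^{d}$, where $d\geqslant 2$. They \emph{determine $n$
points} if two multisets $X$ and $Y$ of $n$ points in
$\mathbb{R}^{d}$ coincide whenever the multisets $\varphi_{i}(X)$
and $\varphi_{i}(Y)$ coincide for every $i$. Denote by $m_{d}(n)$
the least $k$ for which such forms exist. We assume that
$n\geqslant 2$, and we put $\ell=\lfloor\log_{2}n\rfloor+1$, so
that $2^{\ell-1}\leqslant n<2^{\ell}$.

Our main result gives the exact value of $m_{d}(n)$ in high
dimension whenever the binary expansion of $n$ begins with $10$.

\begin{theorem}
\label{theorem:main} Suppose that $d\geqslant\ell^{4}$. Then
$$
m_{d}(n)=\ell(d-1)+1
$$
if and only if $n<3\cdot 2^{\ell-2}$.
\end{theorem}

In the remaining cases we find $m_{d}(n)$ up to an error that does
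not depend on $d$.

\begin{theorem}
\label{theorem:all} For all $n$ and $d$, we have
$$
\ell(d-1)+1\leqslant m_{d}(n)\leqslant\ell(d-1)+\ell^{2}+1.
$$
In particular, the ratio $m_{d}(n)/d$ tends to
$\lfloor\log_{2}n\rfloor+1$ as $d\to\infty$.
\end{theorem}

The reconstruction of finite sets from projections goes back to
\cite{Re52} and \cite{He56}. The problem of finding $m_{d}(n)$ is
posed in \cite{MPS08} for $d=2$, and in \cite{DWTLB25} and
\cite{LS26} for every $d$. The inequalities
$$
\ell(d-1)+1\leqslant m_{d}(n)\leqslant n(d-1)+1
$$
are proved in \cite{DWTLB25}, and their two sides agree only for
$n=2$. It is known from \cite{MPS08} that
$m_{2}(n)=O(\log n\log\log n)$, which is stronger than
Theorem~\ref{theorem:all} in the plane.\footnote{Our comparisons
are with \cite{MPS08} and \cite{DWTLB25}. We cite \cite{LS26} only
for the statement of the problem.}

We recall the construction behind the lower bound.

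\begin{definition}
\label{definition:measure} A \emph{measure} is a finite sum
$f=\sum f_{z}x^{z}$ in the real group ring of $\mathbb{R}^{d}$.
Its \emph{atoms} are the points $z$ with $f_{z}\ne 0$, and
$\|f\|=\sum|f_{z}|$. A linear map \emph{annihilates} $f$ if the
sum of the numbers $f_{z}$ over each of its fibers is zero.
\end{definition}

The group ring is a domain, the measures annihilated by a given
map form an ideal, and $\|fg\|\leqslant\|f\|\,\|g\|$. Forms fail
to determine $n$ points exactly when they all annihilate some
measure $f\ne 0$ with integer coefficients and
$\|f\|\leqslant 2n$. Indeed, the positive and negative parts of
$f$ become multisets of $n$ points after we add the same points to
both.

\begin{example}[{\cite{DWTLB25}}]
\label{example:cube} Divide $\ell(d-1)$ forms into $\ell$ groups
of size $d-1$, and take a common zero $v_{a}\ne 0$ of the $a$-th
group. All the forms annihilate $f=\prod_{a}(1-x^{v_{a}})$, and
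$\|f\|\leqslant 2^{\ell}\leqslant 2n$. Hence
$m_{d}(n)\geqslant\ell(d-1)+1$.
\end{example}

The upper bounds in Theorems~\ref{theorem:main} and
\ref{theorem:all} are proved in Section~\ref{section:main}. They
are achieved by the forms with coefficients
$(1,t_{i},\ldots,t_{i}^{d-1})$ for almost all real
$t_{1},\ldots,t_{k}$. The necessity of the condition
$n<3\cdot 2^{\ell-2}$ is proved in Section~\ref{section:extra}.

We give three applications. For a real $d\times k$ matrix $A$, let
$\beta_{A}$ be the map that sends an $n\times d$ matrix $X$ to the
matrix $XA$ with every column sorted. This map is introduced in
\cite{BHS25} as a permutation invariant encoding of the rows of
$X$.

\begin{corollary}
\label{corollary:sorting} Suppose that $d\geqslant\ell^{4}$ and
$n<3\cdot 2^{\ell-2}$. Then some $\beta_{A}$ is a bi-Lipschitz
embedding of $\mathbb{R}^{n\times d}/\mathrm{S}_{n}$ in
$\mathbb{R}^{n\times k}$ if and only if $k>\ell(d-1)$.
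\end{corollary}

\begin{proof}
The map is injective on the quotient exactly when the columns of
$A$ determine $n$ points. Every such injective map is bi-Lipschitz
by Theorem~1.2 in \cite{BHS25}.
\end{proof}

The points may also carry unknown masses, as they do in
\cite{Re52} and \cite{He56}.

\begin{corollary}
\label{corollary:masses} Theorems~\ref{theorem:main} and
\ref{theorem:all} remain true if multisets of $n$ points are
replaced by measures with at most $n$ atoms.
\end{corollary}

\begin{proof}
Multisets are such measures, which gives the lower bounds. The
upper bounds follow from Proposition~\ref{proposition:main}, which
allows arbitrary real coefficients.
\end{proof}

Finally, we can project to spaces of larger dimension.

\begin{corollary}
\label{corollary:rank} Suppose that $d\geqslant\ell^{4}$ and
$n<3\cdot 2^{\ell-2}$, and let $\rho$ be a divisor of $d-1$. Then
the least number of linear maps
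$\mathbb{R}^{d}\to\mathbb{R}^{\rho}$ that determine $n$ points is
$\ell(d-1)/\rho+1$.
\end{corollary}

\begin{proof}
The forms given by Theorem~\ref{theorem:main} can be placed among
the coordinates of that many maps. Fewer maps fail as in
Example~\ref{example:cube}, because any $(d-1)/\rho$ of them have
a common nonzero vector in their kernels.
\end{proof}

We do not find the exact value of $m_{d}(n)$ when
$n\geqslant 3\cdot 2^{\ell-2}$ or $d<\ell^{4}$. Some restriction
on $d$ is needed in Theorem~\ref{theorem:main}, since any $k$
forms on $\mathbb{R}^{2}$ fail on sets of $O(6^{k/3})$ points and
on multisets of about $1.80^{k}$ points (see \cite{MPS08}). In
Section~\ref{section:extra} we lower the latter base to
$278^{1/10}<1.756$.

\section{Main result.}
\label{section:main}

Identify $\mathbb{R}^{d}$ with the space of polynomials in $T$ of
degree less than $d$. Take real numbers $t_{1},\ldots,t_{k}$ that
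are algebraically independent over $\mathbb{Q}$, and put
$\varphi_{i}(z)=z(t_{i})$.

The difference of two multisets of $n$ points has at most $2n$
atoms. So the upper bounds in Theorems~\ref{theorem:main} and
\ref{theorem:all} follow from the next statement, in which
$\ell\geqslant 2$.

\begin{proposition}
\label{proposition:main} Suppose that
$\varphi_{1},\ldots,\varphi_{k}$ annihilate a nonzero measure with
$N<2^{\ell+1}$ atoms. Then $k\leqslant\ell(d-1)+\ell^{2}$. If in
addition $N<3\cdot 2^{\ell-1}$ and $d\geqslant\ell^{4}$, then
$k\leqslant\ell(d-1)$.
\end{proposition}

We replace the measure by its first nonzero moment and reduce it
modulo $2$. The binary digits of the exponents then define an
exterior form of degree at most $\log_{2}N$. This degree is an
integer, which explains the rounding in the definition of $\ell$.

Let $M$ be a finite-dimensional vector space. After a choice of
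basis, an element $G$ of the symmetric algebra $\Sym(M)$ is a
polynomial $G(y)$. Denote by $\nu(G)$ the rank of the matrix of
coefficients of the monomials $y^{\beta}u^{\gamma}$ in $G(y+u)$.
It does not depend on the basis. In characteristic zero, it is the
dimension of the span of $G$ and its derivatives of all orders,
which is the standard complexity measure used in \cite{NW97}.

For a subspace $V\subseteq M$, denote by $(V)$ the prime ideal of
$\Sym(M)$ generated by $V$. In a basis of $M$ that contains a
basis of $V$, we have $G\in(V)$ if and only if every monomial of
$G$ contains a variable from $V$.

From now on we treat $t_{1},\ldots,t_{k}$ as indeterminates.

\begin{lemma}
\label{lemma:reduction} There are an $\mathbb{F}_{2}$-subspace
$E\subset\mathbb{F}_{2}[t_{1},\ldots,t_{k},T]$ and a nonzero
homogeneous element $F\in\Sym(E)$ such that
\begin{itemize}
\item the elements of $E$ have degree less than $d$ in $T$;
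\item $\dim E\leqslant N$ and $\nu(F)\leqslant N$;
\item $F\in(V_{i})$ for every $i$, where $V_{i}\subseteq E$
consists of the multiples of $T-t_{i}$.
\end{itemize}
\end{lemma}

The product in $\Sym(E)$ is formal. It is not the product of
polynomials in $t_{1},\ldots,t_{k},T$.

\begin{proof}
Let $z_{1},\ldots,z_{N}$ be the atoms, and let
$f_{1},\ldots,f_{N}$ be their coefficients. For every $i$,
partition the indices $a$ according to the value of
$z_{a}(t_{i})$. The numbers $f_{a}$ sum to zero on every block.
These equations have rational coefficients, so we may replace
$(f_{a})$ by a nonzero rational solution.

The equations $z_{a}(t_{i})=z_{b}(t_{i})$, for $a$ and $b$ in one
block of the $i$-th partition, are linear over
$\mathbb{Q}(t_{1},\ldots,t_{k})$. Every condition $z_{a}=z_{b}$
with $a\ne b$ defines a proper subspace of their solution space.
The field is infinite, so there is a solution over it with all
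$z_{a}$ distinct. Clearing denominators, we may assume that
$z_{a}\in\mathbb{Q}[t_{1},\ldots,t_{k},T]$.

Let $E_{0}$ be the $\mathbb{Q}$-span of $z_{1},\ldots,z_{N}$, and
let $V_{i}^{0}\subseteq E_{0}$ consist of the multiples of
$T-t_{i}$. In the completion of $\Sym(E_{0})$, consider the series
$$
G=\sum_{a=1}^{N}f_{a}\exp(z_{a}).
$$
It is not zero, because exponentials of distinct linear forms are
independent. It vanishes modulo every $V_{i}^{0}$. So its lowest
homogeneous part $F_{0}$ lies in every $(V_{i}^{0})$.

Choose a basis of the span of derivatives of $F_{0}$ that consists
of elements $\partial^{\gamma}F_{0}$. They are the lowest parts of
the series $\partial^{\gamma}G$, which are therefore independent.
These series lie in the span of the $N$ exponentials. Hence
$\nu(F_{0})\leqslant N$.

Put $L=E_{0}\cap\mathbb{Z}[t_{1},\ldots,t_{k},T]$ and $E=L/2L$.
Then $L$ is a lattice in $E_{0}$, and $E$ embeds in
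$\mathbb{F}_{2}[t_{1},\ldots,t_{k},T]$. Rescale $F_{0}$ to a
primitive element of $\Sym(L)$, and let $F\ne 0$ be its reduction.
Reduction does not increase the rank of a matrix, so
$\nu(F)\leqslant N$. The subgroup $L\cap V_{i}^{0}$ is a direct
summand of $L$ whose reduction lies in $V_{i}$. Extending a basis
of this subgroup to a basis of $L$, we see that $F\in(V_{i})$.
\end{proof}

We say that a tensor has \emph{order at least $e$} along a
subspace $V$ if it is a sum of pure tensors, each having at least
$e$ factors in $V$. We regard $\wedge^{D}M$ as a subspace of
$M^{\otimes D}$ by antisymmetrization, which is injective in every
characteristic.

The next lemma is in the spirit of the slope inequalities for
tensor products of filtered spaces in \cite{FW94}. Its proof uses
the fooling set argument from communication complexity (see
\cite{KN97}).

\begin{lemma}
\label{lemma:tensor} Suppose that a nonzero tensor
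$\tau\in E^{\otimes D}$ has order at least $e\geqslant 1$ along
every $V_{i}$. Then $k\leqslant D(d-1)/e+D\ell$.
\end{lemma}

\begin{proof}
Take new variables $s_{a,i}$ and $c_{a}$, where
$1\leqslant a\leqslant D$ and $1\leqslant i\leqslant k$. For
$w\in E$, put
$$
\xi_{a}(w)=w\big(s_{a,1}+c_{a},\ldots,s_{a,k}+c_{a},T+c_{a}\big).
$$
If $w\in V_{i}$, then $T-s_{a,i}$ divides $\xi_{a}(w)$. The
$D(k+1)$ substituted elements are algebraically independent over
$\mathbb{F}_{2}$. So the map
$w_{1}\otimes\cdots\otimes w_{D}\mapsto\prod_{a}\xi_{a}(w_{a})$
is injective, and it sends $\tau$ to a nonzero polynomial $\Phi$.

For $a=1,\ldots,D$ in turn, substitute $t_{i}$ for $s_{a,i}$ for
all $i$ in a set $J_{a}$, chosen to be maximal among the sets that
keep $\Phi$ nonzero. We claim that the complement $I$ of $J_{a}$
has at most $\ell$ elements.

Consider $\Phi$ just after the $a$-th step, as a polynomial
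$\Phi(s,t)$ in $s=(s_{a,i})_{i\in I}$ and $t=(t_{i})_{i\in I}$
over the field generated by all other variables. Expanding the
$a$-th factor of $\tau$ in a basis of $E$, we get
$$
\Phi(s,t)=\sum_{b=1}^{\dim E}A_{b}(s)B_{b}(t).
$$
By the maximality of $J_{a}$, this polynomial vanishes when its
two arguments agree in some coordinate.

For $P\subseteq I$, let $(s_{P},t_{P})$ be obtained from $(s,t)$
by exchanging $s_{a,i}$ and $t_{i}$ for all $i\in P$. The matrix
with entries $\Phi(s_{P},t_{Q})$ has rank at most $\dim E$. Its
diagonal entries are nonzero, being $\Phi$ with permuted
variables. Its other entries vanish, because $s_{P}$ and $t_{Q}$
agree at every index in the symmetric difference of $P$ and $Q$.
Thus $2^{|I|}\leqslant\dim E<2^{\ell+1}$, which proves the claim.

After the last step, the nonzero polynomial $\Phi$ has degree at
most $D(d-1)$ in $T$. It is divisible by $(T-t_{i})^{e}$ for every
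$i\in\cap_{a}J_{a}$, and there are at least $k-D\ell$ such
indices.
\end{proof}

To produce tensors of small degree, we use the filtration of a
symmetric algebra by digit sums, which is familiar in modular
representation theory (cf.\ \cite{Do85}).

Let $M$ be a finite-dimensional $\mathbb{F}_{2}$-space. Put
$\widehat{M}=\oplus_{j\geqslant 0}M^{(j)}$, where every $M^{(j)}$
is a copy of $M$. The rule $w^{(j)}\mapsto w^{2^{j}}$ defines a
linear map $\widehat{M}\to\Sym(M)$, whose image is closed under
squaring. Let $S_{D}$ be the span of the products of at most $D$
elements of this image. Then multiplication induces a map
\begin{equation}
\label{equation:digits}
\wedge^{D}\widehat{M}\longrightarrow S_{D}/S_{D-1}.
\end{equation}

Take any basis $y_{1},y_{2},\ldots$ of $M$. A monomial is uniquely
of the form
$$
y^{B}=\prod_{(b,j)\in B}y_{b}^{2^{j}},
$$
where $B$ is a finite set of pairs, and we call $|B|$ its
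\emph{weight}. Carrying in binary addition reduces the number of
factors, so the monomials of weight at most $D$ form a basis of
$S_{D}$. Therefore, the map~\ref{equation:digits} is an
isomorphism.

For a nonzero $G=\sum c_{B}y^{B}$, let $D(G)$ be the largest
weight of its monomials, and put
$$
\omega(G)=\sum_{|B|=D(G)}c_{B}\bigwedge_{(b,j)\in B}y_{b}^{(j)}\in\wedge^{D(G)}\widehat{M}.
$$
The isomorphism~\ref{equation:digits} shows that $D(G)$ and
$\omega(G)$ do not depend on the basis.

\begin{lemma}
\label{lemma:order} Suppose that $G\in(V)$. Then $\omega(G)$
vanishes in $\wedge^{D(G)}(\widehat{M}/\widehat{V})$. Moreover,
there is a nonzero tensor in $M^{\otimes D(G)}$, independent of
$V$, that has order at least $1$ along $V$.
\end{lemma}

\begin{proof}
In a basis that contains a basis of $V$, every term of $\omega(G)$
has a factor in $\widehat{V}$. For the required tensor, take any
nonzero component of $\omega(G)$ in one of the summands
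$M^{(j_{1})}\otimes\cdots\otimes M^{(j_{D(G)})}$ of
$\widehat{M}^{\otimes D(G)}$.
\end{proof}

For an exterior form $\omega$, let $\nu(\omega)$ be the dimension
of the span of $\omega$ and all its iterated contractions with
covectors.

\begin{lemma}
\label{lemma:ranks} The inequality $\nu(G)\geqslant\nu(\omega(G))$
holds.
\end{lemma}

\begin{proof}
We have $(y_{b}+u_{b})^{2^{j}}=y_{b}^{2^{j}}+u_{b}^{2^{j}}$. So
the coefficient of $y^{B}u^{C}$ in $G(y+u)$ is $c_{B\cup C}$ if
$B$ and $C$ are disjoint, and it is zero otherwise. In particular,
it vanishes when $|B|+|C|>D(G)$. The matrix is thus block
triangular, and its rank is at least the sum of the ranks of the
blocks with $|B|=j$ and $|C|=D(G)-j$. The rank of such a block is
the dimension of the span of the $j$-fold contractions of
$\omega(G)$.
\end{proof}

The proof of the next lemma includes the classical fact that
decomposability can be tested on contractions (cf.\ \cite{EM00}),
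which we need over $\mathbb{F}_{2}$.

\begin{lemma}
\label{lemma:gap} Let $\omega\ne 0$ be an exterior form of degree
$D$ over $\mathbb{F}_{2}$. Then $\nu(\omega)\geqslant 2^{D}$. If
$\omega$ is not a wedge product of vectors, then
$\nu(\omega)\geqslant 3\cdot 2^{D-1}$.
\end{lemma}

\begin{proof}
Let $\iota$ be the contraction with a covector. It maps the space
of contractions of $\omega$ onto that of $\iota\omega$. The latter
space is contained in the former and is killed by $\iota$. Hence
$\nu(\omega)\geqslant 2\nu(\iota\omega)$, and the first assertion
follows by induction.

Suppose that $\omega$ is not decomposable. If $D=2$, then its rank
is at least $4$, so $\nu(\omega)\geqslant 1+4+1$. For
$D\geqslant 3$, it is enough to find a contraction that is not
decomposable.

Choose a basis in which $\omega$ contains the term
$e=e_{1}\wedge\cdots\wedge e_{D}$, and let $U$ be the span of the
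other basis vectors. Adding vectors of $U$ to
$e_{1},\ldots,e_{D}$, we absorb the terms with exactly one factor
in $U$. So $\omega=e+\eta$, where $\eta\ne 0$ and every term of
$\eta$ has at least two factors in $U$. Conversely, a form of this
shape is never decomposable. Indeed, a decomposable form that
contains $e$ is $\bigwedge_{a}(e_{a}+u_{a})$ with $u_{a}\in U$,
and its terms with one factor in $U$ determine all $u_{a}$.

If some $e_{a}$ occurs in $\eta$, contract with $e_{a}^{*}$.
Otherwise $\eta\in\wedge^{D}U$, and we contract with
$e_{1}^{*}+u^{*}$, where $u$ is a basis vector that occurs in
$\eta$. In both cases the result again has the shape above.
\end{proof}

We return to the element $F$ given by Lemma~\ref{lemma:reduction},
and put $\omega=\omega(F)$. Then
$$
2^{D(F)}\leqslant\nu(\omega)\leqslant\nu(F)\leqslant N<2^{\ell+1},
$$
so $D(F)\leqslant\ell$. Lemmas~\ref{lemma:tensor} and
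\ref{lemma:order} now give $k\leqslant\ell(d-1)+\ell^{2}$, which
is the first assertion of Proposition~\ref{proposition:main}.

We prove the second assertion by contradiction. Until the end of
the section, assume that
$$
N<3\cdot 2^{\ell-1},\qquad d\geqslant\ell^{4},\qquad k>\ell(d-1).
$$

\begin{corollary}
\label{corollary:no-tensor} Suppose that
$1\leqslant e\leqslant\ell$ and $D<e\ell$. Then no nonzero tensor
in $E^{\otimes D}$ has order at least $e$ along every $V_{i}$.
\end{corollary}

\begin{proof}
Otherwise Lemma~\ref{lemma:tensor} and the inequality
$D\leqslant e\ell-1$ give
$$
k\leqslant\ell(d-1)-\frac{d-1}{\ell}+\big(\ell^{2}-1\big)\ell\leqslant\ell(d-1).
$$
\end{proof}

\begin{lemma}
\label{lemma:W} The form $\omega$ is decomposable of degree
$\ell$. There is a subspace $W\subseteq E$ of dimension at most
$\ell$ such that $\omega\in\wedge^{\ell}\widehat{W}$ and
$W\cap V_{i}\ne 0$ for every $i$.
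\end{lemma}

\begin{proof}
We have $D(F)=\ell$ by Lemma~\ref{lemma:order} and
Corollary~\ref{corollary:no-tensor} with $e=1$. Since
$\nu(\omega)<3\cdot 2^{\ell-1}$, Lemma~\ref{lemma:gap} shows that
$\omega$ is the wedge product of a basis of a subspace
$H\subset\widehat{E}$.

Over $\overline{\mathbb{F}}_{2}$, let the multiplicative group act
on $E^{(j)}$ by $\lambda^{2^{j}}$. It multiplies $\omega$ by
scalars, because $F$ is homogeneous. So it preserves $H$, which
implies that $H=\oplus_{j}H_{j}^{(j)}$ for some subspaces
$H_{j}\subseteq E$. Put $W=\sum_{j}H_{j}$.

Lemma~\ref{lemma:order} gives $H\cap\widehat{V}_{i}\ne 0$. Both
spaces are graded by $j$, so $H_{j}\cap V_{i}\ne 0$ for some $j$.
\end{proof}

So far we only control the monomials of $F$ of the largest weight.
The next step deals with the others.

\begin{lemma}
\label{lemma:inside} The element $F$ lies in $\Sym(W)$.
\end{lemma}

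\begin{proof}
Suppose not. Extend a basis of $W$ to a basis of $E$, and let
$F^{\prime}$ be the part of $F$ of the largest degree in the added
variables. Another choice of these variables changes their linear
combinations by elements of $W$. So $F^{\prime}$ is a well defined
nonzero element of $\Sym(W\oplus E/W)$.

Every monomial of $F^{\prime}$ contains an added variable, while
$\omega\in\wedge^{\ell}\widehat{W}$. Hence
$D(F^{\prime})\leqslant\ell-1$. Using a basis of $E$ that contains
bases of both $W$ and $V_{i}$, we see that
$F^{\prime}\in(V_{i}^{\prime})$, where
$$
V_{i}^{\prime}=\big(V_{i}\cap W\big)\oplus\big(V_{i}+W\big)/W.
$$

Apply Lemma~\ref{lemma:order} to $F^{\prime}$, take a nonzero
component of the resulting tensor with respect to the sum
$W\oplus E/W$, and reorder its factors. We get a nonzero tensor
$$
\tau^{\prime}\in\big(E/W\big)^{\otimes p}\otimes W^{\otimes q},\qquad p+q\leqslant\ell-1,
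$$
that has order at least $1$ along every $V_{i}^{\prime}$.

Put $h=\dim W$, and let $\delta_{W}$ be the generator of
$\wedge^{h}W$. The map $y\mapsto\delta_{W}\wedge y$ embeds $E/W$
in $E^{\otimes(h+1)}$. Since $W\cap V_{i}\ne 0$, the tensor
$\delta_{W}\wedge y$ has order at least $1$ along $V_{i}$ for
every $y$, and order at least $2$ for $y\in V_{i}$.

Applying this embedding to the first $p$ factors of
$\tau^{\prime}$, we obtain a nonzero tensor that has order at
least $p+1$ along every $V_{i}$. Its degree is
$$
p(h+1)+q\leqslant p\ell+\ell-1<(p+1)\ell,
$$
which contradicts Corollary~\ref{corollary:no-tensor}, because
$p+1\leqslant\ell$.
\end{proof}

\begin{lemma}
\label{lemma:factors} The space $W$ has a basis
$y_{1},\ldots,y_{\ell}$ such that every $y_{b}$ divides $F$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:inside}, the element $F$ lies in the ideal
generated by $W\cap V_{i}$. So if $W\cap V_{i}$ is a line, then
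its generator divides $F$. Let $U\subseteq W$ be the span of all
these lines, and let $\delta_{U}$ generate its top exterior power.

For every $i$, either $\dim(W\cap V_{i})\geqslant 2$, or $V_{i}$
meets both $W$ and $U$ nontrivially. Hence
$\delta_{W}\otimes\delta_{U}$ has order at least $2$ along every
$V_{i}$. Corollary~\ref{corollary:no-tensor} gives
$\dim W+\dim U\geqslant 2\ell$, so $U=W$ has dimension $\ell$.
\end{proof}

Every monomial of $F$ contains all of $y_{1},\ldots,y_{\ell}$ and
has weight at most $\ell$. So it is equal to
$\prod_{b}y_{b}^{2^{j_{b}}}$, and it contributes the term
$\bigwedge_{b}y_{b}^{(j_{b})}$ to $\omega$.

Consider the torus over $\overline{\mathbb{F}}_{2}$ that
multiplies $y_{b}^{(j)}$ by $\mu_{b}\lambda^{2^{j}}$. It
multiplies $\omega$ by scalars, so it preserves the space $H$ from
the proof of Lemma~\ref{lemma:W}. The vectors $y_{b}^{(j)}$ have
distinct characters, so $H$ is spanned by some of them. Thus
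$\omega$ has only one term, and $F$ is a monomial in
$y_{1},\ldots,y_{\ell}$.

The ideal $(V_{i})$ is prime, so every $V_{i}$ contains some
$y_{b}$. But $y_{b}$ is a nonzero polynomial of degree less than
$d$ in $T$, so it is divisible by $T-t_{i}$ for at most $d-1$
indices $i$. Therefore $k\leqslant\ell(d-1)$. This contradiction
proves Proposition~\ref{proposition:main}.

\section{Auxiliary results.}
\label{section:extra}

Theorem~\ref{theorem:all} and one half of
Theorem~\ref{theorem:main} follow from Example~\ref{example:cube}
and Proposition~\ref{proposition:main}. The other half is the next
lemma, which adapts the hexagon used in \cite{MPS08} for $d=2$.

\begin{lemma}
\label{lemma:hexagon} Suppose that $n\geqslant 3\cdot 2^{\ell-2}$.
Then $m_{d}(n)\geqslant\ell(d-1)+2$.
\end{lemma}

\begin{proof}
We first show that any $2d-1$ forms annihilate an integral measure
$g\ne 0$ with $\|g\|\leqslant 6$. Let $u\ne 0$ be a common zero of
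$d-1$ of them, let $v\ne 0$ be a common zero of $d-1$ others, and
let $\varphi$ be the remaining form.

If $\varphi(u)\varphi(v)=0$, put $g=(1-x^{u})(1-x^{v})$. If $u$
and $v$ are proportional, put $g=(1-x^{u})(1-x^{w})$, where
$w\ne 0$ and $\varphi(w)=0$. Otherwise rescale $v$ so that
$\varphi(u+v)=0$, and put
$$
g=\big(1-x^{u}\big)\big(1-x^{v}\big)\big(1-x^{u+v}\big).
$$
The two terms $x^{u+v}$ cancel, so $\|g\|\leqslant 6$.

Multiplying $g$ by $\ell-2$ binomials as in
Example~\ref{example:cube}, we see that any $\ell(d-1)+1$ forms
annihilate an integral measure $f\ne 0$ with
$\|f\|\leqslant 6\cdot 2^{\ell-2}\leqslant 2n$.
\end{proof}

In the plane, the hexagon can be deformed, and this produces more
cancellation.

\begin{lemma}
\label{lemma:plane} Any ten linear forms on $\mathbb{R}^{2}$
annihilate an integral measure $f\ne 0$ with
$\|f\|\leqslant 278$.
\end{lemma}

\begin{proof}
We may assume that no two forms are proportional. Let $v\ne 0$ be
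a zero of the last one, and divide the others into three triples.

Rescale the forms of a triple so that their sum is zero, and use
them as coordinates. No coordinate of $v$ vanishes, so
$v=(\beta-\alpha,\gamma-\beta,\alpha-\gamma)$ for some distinct
numbers $\alpha,\beta,\gamma$ with zero sum. Take the six points
obtained by permuting $(\alpha,\beta,\gamma)$, each with the sign
of its permutation. This nonzero measure is annihilated by the
triple. Its positive atoms $(\alpha,\beta,\gamma)$ and
$(\beta,\gamma,\alpha)$ differ by $v$.

Thus the three triples give measures
$g_{a}=x^{p_{a}}(1+x^{v})+h_{a}$ with $\|h_{a}\|=4$. Put
$f=(1-x^{v})g_{1}g_{2}g_{3}$. The norms of
$(1-x^{v})(1+x^{v})^{j}$ for $j=0,1,2,3$ are $2,2,4,6$. Hence
$$
\|f\|\leqslant 4^{3}\cdot 2+3\cdot 4^{2}\cdot 2+3\cdot 4\cdot 4+6=278.
$$
\end{proof}

Taking products of these measures, we get $m_{2}(n)>10j$ whenever
$2n\geqslant 278^{j}$. In particular, we have
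$m_{2}(n)>1.23\log_{2}n$ for all large $n$, so the formula in
Theorem~\ref{theorem:main} fails in the plane by a constant
factor.

\end{document}
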